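\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,tikz,hyperref,cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Isom}{Isom}

\title{A hyperbolic orbifold structure on $\bbP^2$\\ from a product of two triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short, computer-free proof of Stover's theorem that the complex projective plane $\bbP^2$ underlies a closed hyperbolic $4$-orbifold. The product of a suitable triangle with itself is a Coxeter polytope in the Klein model of $\bbH^4$. Four copies of it form $\bbS^2\times\bbS^2$, exchanging the factors is an isometry, and the quotient is $\bbP^2$.
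\end{abstract}

\section{Introduction}\label{sec:Intro}

No closed hyperbolic $4$-manifold is known to carry a symplectic form, and LeBrun's conjecture on the vanishing of Seiberg--Witten invariants \cite{LeBrun} predicts that none does. Orbifolds behave differently. Stover \cite{Stover} found a hyperbolic orbifold structure on the complex projective plane $\bbP^2$. Lin and Martelli \cite{LinMartelli} have since found such structures, with isotropy groups of order at most two, on infinitely many much larger symplectic $4$-manifolds. The purpose of this note is to prove Stover's theorem by hand.

\begin{thm}[Stover]\label{thm:Main}
There is a cocompact lattice $\Gamma<\Isom^+(\bbH^4)$ for which the underlying space of $\bbH^4/\Gamma$ is $\bbP^2$, with its standard PL structure. Hence a closed hyperbolic $4$-orbifold can have a symplectic manifold as its underlying space.
\end{thm}

The proof in \cite{Stover}, which appears to be the only earlier one, glues $60$ Coxeter simplices according to a table, counts the simplices around each triangle, and recognizes the result with the software Regina. The proof in \Cref{sec:Construction} uses a different orbifold, whose topology is visible from the start. The double of a triangle $T$ is a sphere, and the symmetric square of a sphere is $\bbP^2$. It is therefore enough to make $T\times T$ a hyperbolic Coxeter polytope, symmetric in the two factors, so that facets coming from different factors meet at angles $\pi/m$ with $m$ even. Checking this takes one inequality and three inner products.

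The ingredients are known, and the contribution here is to combine them. The polytope is one of the seven products of two triangles in Esselmann's classification \cite{Esselmann}, although it is constructed from scratch below. Gluing copies of a Coxeter polytope according to a homomorphism onto $(\bbZ/2)^k$ is the colouring method of Vesnin \cite{Vesnin} and Davis--Januszkiewicz \cite{DJ}. Lin and Martelli \cite{LinMartelli} also obtain a product of surfaces by colouring a product of polygons, in their case two decagons arising from merged facets of the $120$-cell.

Stover's example is arithmetic, and he reports further examples with underlying space $\bbS^2\times\bbS^2$. The new construction recovers both features.

\begin{cor}\label{cor:Arithmetic}
The lattice $\Gamma$ can be chosen to be arithmetic and to have a subgroup $K$ of index two such that $\bbH^4/K$ has underlying space $\bbS^2\times\bbS^2$.
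\end{cor}

Finally, \Cref{sec:Locus} writes down the orbifold locus in homogeneous coordinates. That section is not needed for \Cref{thm:Main}.

\section{A polyhedral decomposition of $\bbP^2$}\label{sec:Construction}

Let $T$ be a Euclidean triangle. Its double $D$ is the quotient of $T\times\{\pm1\}$ in which $[p,1]=[p,-1]$ for $p\in\partial T$. Then $D\times D$ is a union of four copies of $T\times T$. Let $\tau$ exchange the factors of $D\times D$, and put
\[
X=(D\times D)/\langle\tau\rangle .
\]
An iterated barycentric subdivision of $D\times D$ descends to a triangulation of $X$, which defines its PL structure.

\begin{thm}\label{thm:CP2}
The space $X$ is homeomorphic to $\bbP^2$, and its PL structure is that of the standard smooth $\bbP^2$.
\end{thm}

\begin{proof}
Realize $D$ as the boundary of a triangular bipyramid in $\bbR^3$, and identify it with $\bbS^2=\bbP^1$ by radial projection. Multiplication of binary linear forms defines a continuous map
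\begin{equation}\label{eq:mu}
\mu\colon\bbP^1\times\bbP^1\to\bbP^2,\qquad
([u_0:u_1],[v_0:v_1])\mapsto[u_0v_0:u_0v_1+u_1v_0:u_1v_1].
\end{equation}
Every nonzero binary quadratic form over $\bbC$ is a product of two linear forms, uniquely up to order and scalars. So $\mu$ induces a continuous bijection $f\colon X\to\bbP^2$, which is a homeomorphism because $X$ is compact.

The PL statement follows from the theorem of Shiota and Yokoi \cite{ShiotaYokoi} that semialgebraically homeomorphic compact polyhedra are PL homeomorphic. View $\bbP^2\subset\bbR^9$ as the real algebraic manifold of Hermitian projections of rank one. The graph of $f$ is a semialgebraic image of $D\times D$, so $f$ is semialgebraic. Also, $\bbP^2$ has a smooth triangulation $g\colon Y\to\bbP^2$ that is semialgebraic. To get one, replace any smooth triangulation by a $C^1$-close piecewise linear map to $\bbR^9$, and compose with the nearest-point projection to $\bbP^2$. Such approximations exist, and a sufficiently $C^1$-small perturbation of a smooth triangulation is again one \cite[\S\S 8--10]{Munkres}. Now apply the theorem of Shiota and Yokoi to $g^{-1}f$.
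\end{proof}

\begin{rem}
\Cref{thm:CP2} is not new. The homeomorphism is classical, and Bagchi and Datta give a combinatorial proof of the PL statement \cite[Cor.\ 2 and Cor.\ 4]{BagchiDatta}.
\end{rem}

It remains to choose the triangle. Put
\[
s=\sin\frac{\pi}{8},\qquad c=\cos\frac{\pi}{8},\qquad r=\sqrt{\sqrt2-1},
\]
so that $4c^2=2+\sqrt2$ and $4s^2=2-\sqrt2=1-r^2$. Take
\[
T=\{(x,y)\in\bbR^2\ :\ y\ge0,\ \ cy\le sx,\ \ x\le r\},
\]
and call its sides $E_1,E_2,E_3$, in the order of these inequalities. This is a right triangle with angle $\pi/8$ at the origin and hypotenuse of length $r/c$.

Give $\bbR^2\times\bbR^2\times\bbR$ the quadratic form $|p|^2+|q|^2-t^2$. The Klein model of $\bbH^4$ is the open unit ball in $\bbR^2\times\bbR^2$, where $(p,q)$ represents the line through $(p;q;1)$. The orthogonal map $\sigma(p,q)=(q,p)$ is an orientation-preserving isometry of $\bbH^4$.

\begin{lem}\label{lem:Polytope}
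The Euclidean product $P=T\times T$ is a compact Coxeter polytope in $\bbH^4$. If $a_i$ and $b_i$ are the reflections in its facets $E_i\times T$ and $T\times E_i$, then its Coxeter diagram is
\[
\begin{tikzpicture}[scale=1.4]
\draw (0,0) -- (5,0);
\foreach \x/\n in {0/a_1,1/a_2,2/a_3,3/b_3,4/b_2,5/b_1}{
  \draw[fill=white] (\x,0) circle (0.08cm);
  \node[below] at (\x,-0.1) {$\n$};
}
\foreach \x/\m in {0.5/8,1.5/3,2.5/4,3.5/3,4.5/8}{
  \node[above] at (\x,0) {$\m$};
}
\end{tikzpicture}
\]
where a label $m$ means dihedral angle $\pi/m$ and unjoined nodes mean angle $\pi/2$.
\end{lem}

\begin{proof}
The largest squared Euclidean norm of a point of $P$ is $2r^2/c^2=12\sqrt2-16$. This is less than $1$ since $288<289$, so $P$ is a compact convex polytope in $\bbH^4$. The outward Lorentzian unit normals to the facets $E_i\times T$ and $T\times E_i$ are
\begin{align*}
\alpha_1&=(0,-1;\,0,0;\,0), & \alpha_2&=(-s,c;\,0,0;\,0), & \alpha_3&=\tfrac{1}{2s}(1,0;\,0,0;\,r),\\
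\beta_1&=(0,0;\,0,-1;\,0), & \beta_2&=(0,0;\,-s,c;\,0), & \beta_3&=\tfrac{1}{2s}(0,0;\,1,0;\,r).
\end{align*}
The only nonzero inner products between distinct normals are
\begin{align*}
\langle\alpha_1,\alpha_2\rangle=\langle\beta_1,\beta_2\rangle&=-c=-\cos\frac{\pi}{8},\\
\langle\alpha_2,\alpha_3\rangle=\langle\beta_2,\beta_3\rangle&=-\frac12=-\cos\frac{\pi}{3},\\
\langle\alpha_3,\beta_3\rangle&=-\frac{\sqrt2-1}{2-\sqrt2}=-\frac{1}{\sqrt2}=-\cos\frac{\pi}{4}.\qedhere
\end{align*}
\end{proof}

Let $W$ be the group generated by the six reflections. Poincar\'e's theorem for Coxeter polytopes \cite[Thm.\ 6.4.3]{Davis} says that $W$ is discrete, that it has the Coxeter presentation given by the diagram, that each $W$-orbit in $\bbH^4$ meets $P$ exactly once, and that the stabilizer $W_x$ of $x\in P$ is generated by the reflections in the facets containing $x$.

Every defining relation $(a_ib_j)^m=1$ has $m=2$ or $m=4$. Since these exponents are even, there is a surjective homomorphism
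\[
\phi\colon W\to\{\pm1\}^2,\qquad \phi(a_i)=(-1,1),\quad \phi(b_i)=(1,-1).
\]
Its kernel $K$ has index four and preserves orientation. Conjugation by $\sigma$ exchanges $a_i$ and $b_i$, so it exchanges the coordinates of $\phi$ and preserves $K$. Therefore
\[
\Gamma=K\cup K\sigma
\]
is a cocompact lattice in $\Isom^+(\bbH^4)$. Together with \Cref{thm:CP2}, the next result proves \Cref{thm:Main}, with the Fubini--Study form as the symplectic structure.

\begin{thm}\label{thm:Orbifold}
The underlying space of $\bbH^4/K$ is $D\times D$, and that of $\bbH^4/\Gamma$ is $X$. Under this identification the triangulation of $X$ is by geodesic simplices.
\end{thm}

\begin{proof}
Define a continuous surjection $P\times\{\pm1\}^2\to\bbH^4/K$ by sending $(x,\phi(w))$ to the $K$-orbit of $wx$. For $x,x'\in P$, the points $wx$ and $w'x'$ lie in the same $K$-orbit if and only if
\[
x=x'\quad\text{and}\quad \phi(w)^{-1}\phi(w')\in\phi(W_x).
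\]
Write $x=(p,q)$. The group $\phi(W_x)$ has a generator $(-1,1)$ if $p\in\partial T$, a generator $(1,-1)$ if $q\in\partial T$, and no other generators. In other words, the first sign is forgotten exactly when $p\in\partial T$, and the second exactly when $q\in\partial T$. These are the identifications that define $D\times D$. Thus
\[
D\times D\to\bbH^4/K,\qquad ([p,\varepsilon],[q,\delta])\mapsto Kw(p,q),\quad\text{where }\phi(w)=(\varepsilon,\delta),
\]
is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. It carries $\tau$ to the involution induced by $\sigma$, because $\sigma w(p,q)=(\sigma w\sigma)(q,p)$ and $\phi(\sigma w\sigma)=(\delta,\varepsilon)$. Passing to quotients gives $X\cong\bbH^4/\Gamma$. Finally, the simplices of $X$ come from affine simplices in $P$, and these are geodesic in the Klein model.
\end{proof}

\begin{proof}[Proof of \Cref{cor:Arithmetic}]
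Only arithmeticity is left to check. Identify $\bbR^2$ with $\bbC$, put $\zeta=e^{\pi i/4}$, and consider the $\bbZ[\sqrt2]$-lattice
\[
\Lambda=\bbZ[\zeta]\oplus\bbZ[\zeta]\oplus\bbZ[\sqrt2]\,r\ \subset\ \bbC\times\bbC\times\bbR.
\]
On its span over $\bbQ(\sqrt2)$ the Lorentzian form is $\operatorname{diag}(1,1,1,1,1-\sqrt2)$, whose Galois conjugate is positive definite. So the stabilizer of $\Lambda$ in $\Isom(\bbH^4)$ is an arithmetic lattice. It contains $\sigma$, as well as $a_1$ and $a_2$, which act on the first coordinate by $z\mapsto\bar z$ and $z\mapsto\zeta\bar z$. It also contains $a_3$, since
\[
a_3(v)=v-(2+\sqrt2)\langle v,n\rangle n,\qquad n=(1;0;r)\in\Lambda,
\]
and $\sqrt2\,\langle v,n\rangle\in\bbZ[\sqrt2]$ for $v\in\Lambda$. Hence it contains each $b_i=\sigma a_i\sigma$. It therefore contains the lattice $\Gamma$, necessarily with finite index.
\end{proof}

\section{The orbifold locus}\label{sec:Locus}

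Name the vertices of $T$ by
\[
p_2=E_1\cap E_3,\qquad p_3=E_2\cap E_3,\qquad p_8=E_1\cap E_2,
\]
so that $P$ has dihedral angle $\pi/m$ along $\{p_m\}\times T$. Radial projection from the centre of the bipyramid takes $\partial T\subset D$ to a circle in $\bbP^1$. After a M\"obius transformation, $p_2,p_3,p_8$ are $0,\infty,-1$ and $E_3$ is the real interval $[0,\infty]$. In these coordinates \eqref{eq:mu} reads $\mu(u,v)=[1:u+v:uv]$. The weight of a piece of the orbifold locus will mean the order of the isotropy group at its general point.

\begin{lem}\label{lem:Locus}
In homogeneous coordinates $[z_0:z_1:z_2]$, the orbifold locus of $\bbH^4/\Gamma$ is the union of:
\begin{itemize}
\item[$\star$] the conic $z_1^2=4z_0z_2$, with weight $2$;
\item[$\star$] its tangent lines $z_2=0$, $z_0=0$, and $z_0+z_1+z_2=0$, with weights $2$, $3$, and $8$;
\item[$\star$] the curved triangle of real points with $z_0,z_1,z_2\ge0$ and $z_1^2\ge4z_0z_2$, with weight $2$.
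\end{itemize}
\end{lem}

\begin{proof}
For $x\in\bbH^4$, the index $[\Gamma_x:K_x]$ is two if $x$ lies over the diagonal of $D\times D$, and is one otherwise. The diagonal maps onto the conic.

Since $K$ is normal in $W$, it suffices to find $K_x=\ker(\phi|_{W_x})$ for $x=(p,q)\in P$. If $p=p_m$, then $K_x$ contains a rotation $a_ia_j$ of order $m$, which generates it when $q$ is interior to $T$. The case $q=p_m$ is symmetric. The sets $\{p_m\}\times D$ map onto the three lines.

If neither $p$ nor $q$ is a vertex, then $W_x$ is generated by at most one $a_i$ and at most one $b_j$. In this case $\phi$ is injective on $W_x$ unless $p,q\in E_3$, when $K_x=\langle(a_3b_3)^2\rangle$ has order two. The square $E_3\times E_3$ maps onto the curved triangle.
\end{proof}

The pieces of the orbifold locus in \cite{Stover} all have weight $2$ or $4$, so the two orbifolds are not isomorphic. Stover ends by asking for a description of his orbifold in homogeneous coordinates. \Cref{lem:Locus} gives one for the present example but leaves that question open for his.

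\end{document}
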